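\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,array}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\gl}{gldim}
\DeclareMathOperator{\add}{\mathbf{add}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Abar}{\overline A}
\newcommand{\ve}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\lto}{\longrightarrow}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{hyp}[defn]{Hypothesis}
\newtheorem{remark}[defn]{Remark}

\theoremstyle{plain}
\newtheorem{proposition}[defn]{Proposition}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{corollary}[defn]{Corollary}
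\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}

\begin{document}
\title[Discriminants of reflection Hopf algebras]
{Noncommutative resolutions for discriminants of reflection Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a semisimple Hopf algebra $H$ act inner faithfully on a connected graded, Auslander regular, Cohen--Macaulay algebra $S$, with regular invariant ring $R$. We resolve the discriminant $R/(\Delta)$ of Kirkman and Zhang by a quotient $\Abar$ of the smash product $S\# H$. If the homological determinant has order two, then $\Abar$ is the endomorphism ring over $R/(\Delta)$ of the maximal Cohen--Macaulay generator $S/JS$, where $J$ is the Jacobian. The indecomposable summands of this module correspond bijectively to the nontrivial simple $H$-modules. For a homological determinant of any order, the same holds over an explicit matrix algebra that has $R/(\Delta)$ as a corner. In dimension two, all these discriminants have finite Cohen--Macaulay type.
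\end{abstract}
\maketitle

\section{Introduction}

In its algebraic form, the McKay correspondence matches the irreducible representations of a finite group $G\leqslant\SL(2,\mathbb C)$ with the indecomposable maximal Cohen--Macaulay (=CM) modules over its ring of invariants \cite{Aus}. Chan, Kirkman, Walton and Zhang \cite{CKWZ} established a noncommutative version. There the polynomial ring becomes an Artin--Schelter regular algebra $S$ of dimension two, and $G$ becomes a semisimple Hopf algebra $H$ that acts with trivial homological determinant. We are concerned with the opposite extreme, in any dimension: $H$ is a \emph{reflection Hopf algebra}, which means that the invariant ring $R=S^H$ is regular again.

Such actions are plentiful. Besides the complex reflection groups they include the mystic reflection groups \cite{KKZ08,KKZ10}, the Kac--Paljutkin algebra \cite{KKZ09}, the dual reflection groups \cite{KKZ17,BR}, and several infinite families that are neither commutative nor cocommutative \cite{FKMW}.

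For a reflection group acting on a polynomial ring, the correspondence takes place on the discriminant. Buchweitz, Faber and Ingalls \cite{BFI} proved that the skew group ring modulo the idempotent of the trivial representation has finite global dimension. They also proved that, if all reflections have order two, this quotient is the endomorphism ring of the reflection arrangement over the discriminant. The groups $G(m,p,2)$ were treated by May \cite{May}. With a view towards extending this correspondence to reflection Hopf algebras, Kirkman and Zhang \cite{KZ} attached to each of them a Jacobian $J\in S$, a reflection arrangement $z\in S$, and a discriminant $\Delta=Jz\in R$. To our knowledge the extension itself has remained open, and we carry it out here.

Throughout, $S$ is a connected graded, Auslander regular, Cohen--Macaulay algebra of dimension $n$, and $H\neq K$ acts on it inner faithfully as a reflection Hopf algebra, see Hypothesis \ref{hyp}. We write $A=S\#H$ for the smash product and $e\in H$ for the idempotent of the trivial module. The first step is homological.

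\begin{thma}[=Thm.~\ref{thm:Abar} and Lemma \ref{lem:corners}]
The algebra $\Abar=A/AeA$ has global dimension at most $n$, and exactly $n$ if $\dim H>2$. It is Koszul if $S$ is. The discriminant ring $R/(\Delta)$ is a corner of $\Abar$.
\end{thma}

The harder part is to recognize $\Abar$ as an endomorphism ring. In the commutative case one applies Auslander's theorem to the kernel of the determinant, which acts freely in codimension one. In the present setting there are no fixed loci, $S$ need not be finite over its centre, and $J$ need not be a normal element. What replaces freeness in codimension one is the following statement. Let $\delta$ be the homological determinant, let $r$ be its order, and let $\ve\in H$ be the sum of the idempotents of the characters $1,\delta,\dots,\delta^{r-1}$.

\begin{thmb}[=Thm.~\ref{thm:codim2} and Cor.~\ref{cor:rank}]
The algebra $A/A\ve A$ has Gelfand--Kirillov dimension at most $n-2$. Moreover, for each finite dimensional $H$-module $W$, the module of covariants $(S\otimes W)^H$ is free over $R$ of rank $\dim W$.
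\end{thmb}

The proof plays two properties of the ideal $A\ve A$ against each other in a spectral sequence: it is idempotent, and it is preserved by duality. Now put $D=\ve\Abar\ve$. This \emph{discriminant algebra} consists of square matrices of size $r-1$ whose entries are semi-invariants, taken modulo products of semi-invariants. For $r=2$ it is just $R/(\Delta)$.

\begin{thmc}[=Thm.~\ref{thm:main} and Cor.~\ref{cor:McKay}]
The $D$-module $M=\ve\Abar$ is a generator, and $\Abar\cong\End_D(M)^{\op}$. In particular, if $\delta$ has order two, then
\[
\Abar\cong\End_{R/(\Delta)}(S/JS)^{\op}
\]
is a noncommutative resolution of the discriminant by a CM-module. For every $r$, the nontrivial simple $H$-modules correspond bijectively to the indecomposable summands of $M$, and the quiver of $\add M$ is the McKay quiver without its trivial vertex.
\end{thmc}

When $r\geqslant3$ one cannot in general replace $D$ by $R/(\Delta)$ here, even for a cyclic group (Remark \ref{rem:higher}). The module $S/JS$ nevertheless controls the CM-modules over the discriminant for all $r$.

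\begin{thmd}[=Thm.~\ref{thm:resolve} and Cor.~\ref{cor:dim2}]
Let $n\geqslant2$. Every graded CM-module over $R/(\Delta)$ has a resolution of length at most $n-2$ by modules in $\add(S/JS)$. If $n=2$, then $R/(\Delta)$ has finite graded CM-type.
\end{thmd}

Section \ref{sec:cast} fixes the notation, and Section \ref{sec:quotient} treats the homological algebra of $\Abar$. Theorems B, C and D are proved in Section \ref{sec:main}, except for the description of the summands of $M$, which is the subject of Section \ref{sec:isotypical}. We close by working out the case of the Kac--Paljutkin algebra.

\section{Dramatis Personae}\label{sec:cast}

\begin{center}
\begin{tabular}{p{0.25\textwidth}p{0.67\textwidth}}
$K$\dotfill & the ground field, algebraically closed of characteristic zero\\
$S$\dotfill & a connected graded regular algebra of dimension $n\geqslant1$\\
$H$\dotfill & a semisimple Hopf algebra acting on $S$\\
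$R=S^H$\dotfill & the ring of invariants\\
$A=S\#H$\dotfill & the smash product, graded with $A_0=H$\\
$e_\chi$\dotfill & the central idempotent of a character $\chi\colon H\to K$\\
$e$\dotfill & the idempotent of the trivial character\\
$I=AeA$, $\Abar=A/I$\dotfill & the ideal that $e$ generates, and the quotient\\
$S^\chi=Rf_\chi$\dotfill & the semi-invariants of character $\chi$\\
$\delta$, $r$\dotfill & the homological determinant and its order\\
$\ve$\dotfill & the idempotent $e+e_\delta+\dots+e_{\delta^{r-1}}$\\
$J=f_{\delta^{-1}}$, $z=f_\delta$\dotfill & the Jacobian and the reflection arrangement\\
$\Delta=Jz$\dotfill & the discriminant\\
$D=\ve\Abar\ve$, $M=\ve\Abar$\dotfill & the discriminant algebra and its distinguished module
\end{tabular}
\end{center}

\subsection{Conventions}
Modules are left modules unless we say otherwise, and graded modules are bounded below. We usually suppress degree shifts. For a graded module $X$, the category $\add X$ consists of the graded direct summands of finite sums of shifts of $X$.

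If $V$ is a graded vector space with finite dimensional components, we put
\[
\GK V=\limsup_{m\to\infty}\frac{\log\dim_KV_{\leqslant m}}{\log m},\qquad \GK 0=-\infty .
\]
For finitely generated graded modules this is the Gelfand--Kirillov dimension. On the middle term of a short exact sequence it is the maximum of the values on the outer terms.

\begin{hyp}\label{hyp}
The algebra $S$ is connected graded, noetherian, Auslander regular and Cohen--Macaulay, of global dimension $n\geqslant1$. It is a graded module algebra over a semisimple Hopf algebra $H\neq K$. The action is \emph{inner faithful}, that is, no nonzero Hopf ideal annihilates $S$. The invariant ring $R=S^H$ is Artin--Schelter regular.
\end{hyp}

The conditions on $S$ hold, for example, for skew polynomial rings, and for all connected graded noetherian PI algebras of finite global dimension \cite{SZ}. We use them only through the following facts.
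\begin{itemize}
\item[(S1)] The algebra $S$ is a domain.
\item[(S2)] The space $\Ext^q_S(K,S)$ vanishes for $q\neq n$ and is one-dimensional for $q=n$.
\item[(S3)] If $X$ is a finitely generated graded $S$-module, then $\GK\Ext^q_S(X,S)\leqslant n-q$ for all $q$, and $\Ext^q_S(X,S)=0$ for $q<n-\GK X$.
\end{itemize}
The first two are theorems of Levasseur \cite{Lev}, and the third is immediate from the Auslander and Cohen--Macaulay conditions. About $R$ we use the following, see \cite[Ch.~4]{Mon}, \cite[\S1]{KKZ08} and \cite[\S3]{KKZ17}.
\begin{itemize}
\item[(R)] The ring $R$ is noetherian and Artin--Schelter regular of the same dimension $n$. The algebra $S$ is a graded free $R$-module of finite rank on either side.
\end{itemize}

By a \emph{noncommutative resolution} of a noetherian ring we mean here the endomorphism ring of a finitely generated generator, provided that it has finite global dimension.

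\subsection{Smash products}
The algebra $A=S\#H$ contains $S$ and $H$ as subalgebras, subject to $hs=\sum(h_{(1)}\cdot s)h_{(2)}$. Both multiplication maps $S\otimes H\to A$ and $H\otimes S\to A$ are bijective, so $A$ is noetherian.

If $X$ is an $A$-module and $W$ an $H$-module, then $X\otimes W$ is an $A$-module, with $S$ acting on the first factor and $H$ acting diagonally. In particular, $S\otimes W\cong A\otimes_HW$ is projective. We also regard $H$-modules as $A$-modules through $A\to A_0=H$.

Choose at each step of a minimal $S$-free resolution of $K$ an $H$-stable space of generators. This produces a resolution by projective $A$-modules
\begin{equation}\label{eq:res}
0\lto S\otimes V_n\lto\cdots\lto S\otimes V_1\lto S\lto K\lto0 ,
\end{equation}
where $V_q\cong\Tor^S_q(K,K)$. By (S2), the module $V_n$ is one-dimensional. Its character $\delta$ is the \emph{homological determinant}. For a group acting on a polynomial ring it is the determinant on $S_1$.

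\begin{lemma}\label{lem:smash}
Let $X,Y$ be $A$-modules and let $W,W'$ be finite dimensional $H$-modules.
\begin{enumerate}
\item $\Ext^q_A(X,Y)$ is a direct summand of $\Ext^q_S(X,Y)$, naturally in $Y$. Hence $\gl A\leqslant n$, and \textup{(S3)} holds with $A$ in place of $S$.
\item If $X$ is graded and free over $S$, then $X\cong S\otimes(X/S_+X)$.
\item $\Ext^q_A(W,W')\cong\Hom_H(V_q\otimes W,W')$.
\item $\Ext^n_A(K,S\otimes W)\cong\Hom_H(V_n,W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The $S$-linear map $x\mapsto x\otimes1$ induces an $A$-linear map $A\otimes_SX\to X\otimes H$. On $A\otimes_SX=H\otimes X$ it is given by $h\otimes x\mapsto\sum h_{(1)}x\otimes h_{(2)}$, and so it is bijective. The trivial module is a direct summand of $H$, whence $X$ is a direct summand of $A\otimes_SX$. Now use $\Ext_A^q(A\otimes_SX,Y)\cong\Ext_S^q(X,Y)$, and the fact that $A$ is free of finite rank over $S$.

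(b) A graded $H$-linear section of $X\to X/S_+X$ induces the isomorphism.

(c) Tensoring \eqref{eq:res} with $W$ gives a minimal projective resolution of $W$.

(d) The map $\Ext^n_S(K,S)\to\Ext^n_S(K,K)$ is a surjection of one-dimensional spaces. Thus $\Ext^n_S(K,S\otimes W)\to\Ext^n_S(K,W)$ is bijective. By (a) the same is true over $A$, and (c) applies.
\end{proof}

\subsection{Characters and semi-invariants}
The characters of $H$ form a finite group, possibly nonabelian, under the product $(\psi\chi)(h)=\sum\psi(h_{(1)})\chi(h_{(2)})$. Put
\[
S^\chi=\{s\in S\mid h\cdot s=\chi(h)s\text{ for all }h\in H\}.
\]
This is a direct summand of the $R$-bimodule $S$, and $S^\psi S^\chi\subseteq S^{\psi\chi}$. Note that $R$ commutes with $H$ inside $A$.

\begin{lemma}\label{lem:char}
Let $\chi,\psi$ be characters of $H$.
\begin{enumerate}
\item The rule $\alpha_\chi(sh)=\sum sh_{(1)}\chi^{-1}(h_{(2)})$ defines an automorphism of $A$. It fixes $S$ and sends $e_\psi$ to $e_{\psi\chi}$.
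\item One has $Ae_\chi=Se_\chi\cong S\otimes\chi$ as $A$-modules, and $e_\chi A=e_\chi S\cong S$ as $(R,S)$-bimodules.
\item One has $e_{\psi\chi}Ae_\chi=S^\psi e_\chi$, and $e_{\psi\chi}f=fe_\chi$ for all $f\in S^\psi$. In particular, $e_\chi Ae_\chi\cong R$.
\end{enumerate}
\end{lemma}

\begin{proof}
By coassociativity, $\alpha_\chi$ respects the defining relations of $A$, and $\alpha_{\chi^{-1}}$ is its inverse. As $(\psi\chi)\circ\alpha_\chi=\psi$ on $H$, we obtain (a). Part (b) follows from $A=SH=HS$. The $\psi\chi$-isotypical part of $S\otimes\chi$ is $S^\psi\otimes\chi$, which is the first claim in (c). For $f\in S^\psi$ we have $hf=f\beta(h)$, where $\beta(h)=\sum\psi(h_{(1)})h_{(2)}$. The automorphism $\beta$ of $H$ satisfies $\chi\circ\beta=\psi\chi$, and so sends $e_{\psi\chi}$ to $e_\chi$.
\end{proof}

\section{The quotient algebra}\label{sec:quotient}

\subsection{Duality over the invariant ring}
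Dualizing over $R$ permutes the projective modules of rank one, and the permutation is multiplication by $\delta$. That $R\subseteq S$ is a Frobenius extension in a twisted sense is familiar, cf.~\cite{KKZ17,KZ}. We need the following equivariant form.

\begin{proposition}\label{prop:dual}
For each character $\chi$, the $A$-module $\Hom_R(e_\chi A,R)$ is isomorphic to a shift of $Ae_{\delta\chi}$. For every $A$-module $X$ and all $q$ one has
\begin{equation}\label{eq:dual}
\Ext^q_A(X,Ae_{\delta\chi})\cong\Ext^q_R(e_\chi X,R).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:char}(a) it suffices to treat the trivial character. Put $\omega=\Hom_R(eA,R)$. As an $S$-module, $\omega$ is the coinduced module $\Hom_R(S,R)$, and it is bounded below. Since $S$ is free over $R$, we have $\Ext^q_S(K,\omega)\cong\Ext^q_R(K,R)$. By (R), this space is zero for $q\neq n$ and one-dimensional for $q=n$.

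On the other hand, (S2) says that the $S$-dual of \eqref{eq:res} is a free resolution of the right module $K$. Hence $\Ext^q_S(K,\omega)\cong\Tor^S_{n-q}(K,\omega)$. It follows that $\omega$ is free of rank one over $S$. By Lemma \ref{lem:smash}(b), $\omega\cong S\otimes\lambda$ for some character $\lambda$.

The functor $X\mapsto eX$ is exact and, by (R), takes projective $A$-modules to projective $R$-modules. The adjunction $\Hom_A(X,\omega)\cong\Hom_R(eX,R)$ therefore extends to all Ext groups. For $X=K$ it shows that $\Ext^n_A(K,S\otimes\lambda)\neq0$, and so $\lambda=\delta$ by Lemma \ref{lem:smash}(d).
\end{proof}

\subsection{The structure of the ideal $AeA$}
Keep the notation $\omega=\Hom_R(eA,R)$. Because $eA$ is free of finite rank over $R$, we have
\[
E:=\Hom_R(eA,eA)\cong\omega\otimes_ReA .
\]
Right multiplication gives a homomorphism of $A$-bimodules
\[
\rho\colon A\lto E,\qquad \rho(a)(y)=ya .
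\]

\begin{proposition}\label{prop:ideal}
Multiplication $\mu\colon Ae\otimes_ReA\to I=AeA$ is bijective, and $\rho$ is injective on $I$. In particular, $I$ is a finite direct sum of shifts of $Ae$. Moreover, $S^{\delta^i}\neq0$ for all $i$.
\end{proposition}

\begin{proof}
Let $\tau\colon Ae\to\omega$ send $x$ to the map $y\mapsto yx\in eAe=R$. Then $\tau$ is $A$-linear and $\tau(e)\neq0$. Its source and target are free of rank one over the domain $S$, so $\tau$ is injective. The composition $\rho\mu$ is $\tau\otimes_ReA$, which is injective as $eA$ is free over $R$. This proves the statements about $I$.

Further, $\tau$ is a nonzero element of $\Hom_A(Ae,Ae_\delta)\cong S^{\delta^{-1}}$. The powers of a nonzero element of $S^{\delta^{-1}}$ give nonzero elements of all $S^{\delta^i}$.
\end{proof}

Projectivity of $I$ makes $A\to\Abar$ a homological epimorphism, cf.~\cite{APT,GL}. The next theorem is deduced from this in the same way as for skew group rings in \cite[\S3]{BFI}.

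\begin{theorem}\label{thm:Abar}
For all $\Abar$-modules $X,Y$ and all $q$, the natural map $\Ext^q_{\Abar}(X,Y)\to\Ext^q_A(X,Y)$ is bijective. Consequently:
\begin{enumerate}
\item $\gl\Abar\leqslant n$, with equality if $\dim H>2$.
\item If $S$ is Koszul, then so is $\Abar$.
\end{enumerate}
\end{theorem}

\begin{proof}
The sequence $0\to I\to A\to\Abar\to0$ is a projective resolution. As $eY=0$, we have $\Hom_A(I,Y)=0$, and so $\Ext^q_A(\Abar,Y)=0$ for $q>0$. Thus a projective resolution of $X$ over $\Abar$ computes $\Ext_A^q(X,Y)$ as well. In particular, $\gl\Abar\leqslant\gl A\leqslant n$.

Since $\Abar_0=H/Ke$, the graded simple $\Abar$-modules are the shifts of the nontrivial simple $H$-modules. For two of these, Lemma \ref{lem:smash}(c) gives
\begin{equation}\label{eq:ext}
\Ext^q_{\Abar}(W,W')\cong\Hom_H(V_q\otimes W,W').
\end{equation}
If $S$ is Koszul, then $V_q$ lives in degree $q$, and (b) follows.

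Suppose that $H$ has just one nontrivial simple module $W$. Decomposing $W\otimes W^*$ shows that $\dim W$ divides $(\dim W)^2-1$, whence $\dim W=1$ and $\dim H=2$. So if $\dim H>2$, there is a simple module $W$ different from $K$ and from $\delta^{-1}$. By \eqref{eq:ext}, $\Ext^n_{\Abar}(W,\delta\otimes W)\neq0$.
\end{proof}

\section{Noncommutative resolutions of discriminants}\label{sec:main}

\subsection{Freeness in codimension one}
Recall that $\ve=\sum_{i=0}^{r-1}e_{\delta^i}$. The set of characters that occur in this sum is stable under multiplication by $\delta$. Therefore \eqref{eq:dual} shows, for every $A$-module $X$, that
\begin{equation}\label{eq:vanish}
\ve X=0\quad\Longrightarrow\quad\Ext^q_A(X,A\ve)=0\ \text{ for all }q .
\end{equation}
The following theorem is a lower bound for the \emph{pertinency} of $\ve$. The role of such bounds in noncommutative versions of Auslander's theorem was brought out by Bao, He and Zhang \cite{BHZ}.

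\begin{theorem}\label{thm:codim2}
One has $\GK A/A\ve A\leqslant n-2$, and the right annihilator of $A\ve A$ in $A$ is zero.
\end{theorem}

\begin{proof}
Write $T=A\ve A$ and $C=A/T$. Let $N=\{a\in A\mid Ta=0\}$, a graded two-sided ideal. We proceed in three steps.

\smallskip
\emph{Step 1: $\GK A/(T+N)\leqslant n-2$.}
Put $L^q=\Ext^q_A(C,A)$. This is a graded $A$-bimodule. Its left structure comes from right multiplication on $C$, and its right structure from right multiplication on $A$. We have $L^0=N$. By \eqref{eq:vanish}, $L^q\ve=0$, and so
\begin{equation}\label{eq:LT}
L^qT=0 .
\end{equation}
Let $\mathfrak a_q$ be the annihilator of $L^q$ as a left module. As a right module, $L^q$ has finitely many homogeneous generators $l_1,\dots,l_m$. The map $a\mapsto(al_1,\dots,al_m)$ embeds $A/\mathfrak a_q$ into a finite sum of shifts of $L^q$. Hence, by Lemma \ref{lem:smash}(a),
\begin{equation}\label{eq:ann}
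\GK A/\mathfrak a_q\leqslant\GK L^q\leqslant n-q .
\end{equation}

Take a finite resolution $P$ of $C$ by finitely generated graded projective $A$-modules. The isomorphism $\Hom_A(P,C)\cong\Hom_A(P,A)\otimes_AC$ gives a convergent spectral sequence
\[
E_2^{-p,q}=\Tor^A_p(L^q,C)\ \Longrightarrow\ \Ext_A^{q-p}(C,C).
\]
It is natural in the module that is being resolved, and so it is a spectral sequence of left $A$-modules. In total degree zero its abutment is $\Hom_A(C,C)=C$, with the usual left action. Thus $C$ has a finite filtration by graded submodules whose $q$-th factor is a subquotient of $\Tor^A_q(L^q,C)$. We examine these factors in turn.

For $q=0$ the factor is the bottom step of the filtration. It is the image of the edge map $L^0\otimes_AC\to C$, that is, $(T+N)/T$.

For $q=1$, the module $\Tor^A_1(L^1,A/T)$ embeds into $L^1\otimes_AT$. Since $T=T^2$, the latter is spanned by elements $l\otimes tt'=lt\otimes t'$ with $t,t'\in T$. These vanish by \eqref{eq:LT}. So this factor is zero.

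For $q\geqslant2$, the factor is annihilated by $\mathfrak a_q$. It is finitely generated, being a subquotient of the noetherian module $C$. By \eqref{eq:ann} its dimension is at most $n-2$. This completes Step 1.

\smallskip
\emph{Step 2: $T\cap N=0$.}
Let $\chi$ be a power of $\delta$. By Proposition \ref{prop:ideal} there is a nonzero $f\in S^{\chi^{-1}}$, and $fe_\chi=ef\in I$ by Lemma \ref{lem:char}(c). Hence $\Abar e_\chi$ is a quotient of $S/Sf$, and so a torsion module over the noetherian domain $S$. The module $T/I=\Abar\ve\Abar$ is a sum of homomorphic images of these modules, so it is torsion too.

As $eAN=0$, we have $\rho(N)=0$. Therefore $I\cap N=0$ by Proposition \ref{prop:ideal}, and $T\cap N$ embeds into $T/I$. But $T\cap N\subseteq A$ is torsion-free over $S$. Thus it is zero.

\smallskip
\emph{Step 3: $N=0$.}
By Step 1 and Lemma \ref{lem:smash}(a), we have $\Ext^1_A(A/(T\oplus N),A)=0$. So the projection $T\oplus N\to N\subseteq A$ extends to an endomorphism of $A$ of degree zero. This is right multiplication by some $c\in H$. From $Tc=0$ we get $c\in N$, and $xc=x$ for all $x\in N$. Hence $N=AN_0$, where $N_0=N\cap H$.

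Let $W$ be an $H$-module with $N_0W=0$. Because $NA=N=AN_0$, the ideal $N$ annihilates $A\otimes_HW=S\otimes W$. The trivial module is annihilated by $N_0$, since $eN_0=0$. By induction, $N_0$ annihilates $S^{\otimes m}$ for every $m\geqslant0$. The common annihilator in $H$ of all tensor powers of a module is a Hopf ideal \cite{Rie,PQ}. By inner faithfulness it is zero here. So $N_0=0$ and $N=0$, and Step 1 finishes the proof.
\end{proof}

\begin{corollary}\label{cor:grade}
If $X$ is a finitely generated graded $A$-module with $\ve X=0$, then $\Ext^q_A(X,A)=0$ for $q=0,1$. Moreover, $r\geqslant2$.
\end{corollary}

\begin{proof}
We have $\GK X\leqslant n-2$, so Lemma \ref{lem:smash}(a) applies. If $r$ were $1$, we could take $X=\Abar$. As this module has projective dimension at most one, it would be zero. But $\Abar_0=H/Ke\neq0$.
\end{proof}

The second consequence is the analogue of Chevalley's theorem that the coinvariants afford the regular representation.

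\begin{corollary}\label{cor:rank}
The map $\rho$ is injective. For each finite dimensional $H$-module $W$, the $R$-module $(S\otimes W)^H$ is free of rank $\dim W$. In particular, $S$ has rank $\dim H$ over $R$.
\end{corollary}

\begin{proof}
Suppose $eAa=0$. Let $\chi$ be a power of $\delta$ and take $0\neq f\in S^{\chi^{-1}}$. Then $fe_\chi Aa=efAa=0$, and so $e_\chi Aa=0$. Hence $A\ve Aa=0$, and $a=0$ by the theorem.

For the second claim we may assume $W=Hp$ with $p\in H$ an idempotent. Then $(S\otimes W)^H=eAp$ is a direct summand of $eA$, and so it is free over $R$, say of rank $m$. We have inclusions of free $S$-modules
\[
Ae\otimes_ReAp\ \subseteq\ Ap\ \subseteq\ \omega\otimes_ReAp ,
\]
of ranks $m$, $\dim W$ and $m$. Thus $m=\dim W$. The last claim is the case $p=1$.
\end{proof}

\subsection{Intermezzo: Jacobian and discriminant}
Let $\chi$ be a character. The bimodule $S^\chi$ is graded free on either side by (R). Its left rank is one by Corollary \ref{cor:rank}, and comparing Hilbert series shows that its right rank is one as well. So a nonzero element $f_\chi$ of lowest degree satisfies
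\[
S^\chi=Rf_\chi=f_\chi R .
\]
The first three objects in the next definition are those of Kirkman and Zhang \cite{KZ}, who consider both $Jz$ and $zJ$.

\begin{defn}
The \emph{Jacobian} is $J=f_{\delta^{-1}}$, the \emph{reflection arrangement} is $z=f_\delta$, and the \emph{discriminant} is $\Delta=Jz\in R$. The \emph{discriminant algebra} is $D=\ve\Abar\ve$, and we put $M=\ve\Abar$.
\end{defn}

The element $\Delta$ is normal and regular in $R$. We call a finitely generated graded $R/(\Delta)$-module a \emph{CM-module} if its projective dimension over $R$ is at most one. By Rees' lemma this is equivalent to the vanishing of $\Ext^q_{R/(\Delta)}(-,R/(\Delta))$ for $q>0$. If $r=2$, we take $J=z$, so that $\Delta=J^2$.

\begin{lemma}\label{lem:corners}
For characters $\chi,\psi$ one has
\[
e_\chi\Abar\cong S/f_\chi S\qquad\text{and}\qquad e_\chi\Abar e_\psi\cong f_{\chi\psi^{-1}}R\big/f_\chi f_{\psi^{-1}}R .
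\]
In particular, $e_{\delta^{-1}}\Abar e_{\delta^{-1}}\cong R/(\Delta)$ as algebras, and $e_{\delta^{-1}}\Abar\cong S/JS$ is a CM-module over this ring.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:char}, $e_\chi AeA=f_\chi eS=e_\chi f_\chi S$ inside $e_\chi A=e_\chi S$. In the same way, $e_\chi AeAe_\psi=f_\chi f_{\psi^{-1}}Re_\psi$ inside $S^{\chi\psi^{-1}}e_\psi$. Finally, $S$ and $JS\cong RJ\otimes_RS$ are both free left $R$-modules.
\end{proof}

Since $e$ becomes zero in $\Abar$, we obtain the explicit descriptions
\[
D\cong\Big(f_{\delta^{i-l}}R\big/f_{\delta^i}f_{\delta^{-l}}R\Big)_{1\leqslant i,l\leqslant r-1},
\qquad
M\cong\bigoplus_{i=1}^{r-1}S/f_{\delta^i}S ,
\]
where the matrices act on columns through the multiplication of $S$.

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Assume Hypothesis \ref{hyp}.
\begin{enumerate}
\item The $D$-module $M$ is a finitely generated generator, and right multiplication is an isomorphism of graded algebras
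\[
\Abar\xrightarrow{\ \cong\ }\End_D(M)^{\op}.
\]
Thus $M$ gives a noncommutative resolution of $D$.
\item If $\delta$ has order two, then $\Abar\cong\End_{R/(\Delta)}(S/JS)^{\op}$. Thus the CM-module $S/JS$ gives a noncommutative resolution of the discriminant.
\end{enumerate}
In both cases the global dimension is at most $n$, and it equals $n$ if $\dim H>2$.
\end{theorem}

\begin{proof}
The module $M=D\oplus\ve\Abar(1-\ve)$ is a generator, and it is finitely generated even over $R$.

Let $X$ be a finitely generated graded $\Abar$-module with $\ve X=0$. By Proposition \ref{prop:ideal} the ideal $I$ lies in $\add A\ve$. So \eqref{eq:vanish} gives $\Ext_A^q(X,I)=0$ for all $q$. Theorem \ref{thm:Abar} and Corollary \ref{cor:grade} now yield
\begin{equation}\label{eq:grade}
\Ext^q_{\Abar}(X,\Abar)\cong\Ext^q_A(X,\Abar)\cong\Ext^q_A(X,A)=0\qquad\text{for }q=0,1 .
\end{equation}
This vanishing is the usual criterion for a double centralizer property, cf.~\cite{Buc}, and we recall the argument. Consider the multiplication map
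\[
m\colon\Abar\ve\otimes_D\ve\Abar\lto\Abar .
\]
It is a map of finitely generated graded $\Abar$-modules that becomes bijective on multiplying with $\ve$ from the left. Hence \eqref{eq:grade} applies to its kernel and its cokernel. It follows that $\Hom_{\Abar}(m,\Abar)$ is a bijection
\[
\Abar\xrightarrow{\ \cong\ }\Hom_{\Abar}(\Abar\ve\otimes_D\ve\Abar,\Abar)\cong\Hom_D(\ve\Abar,\ve\Abar).
\]
It sends $a$ to right multiplication by $a$. Together with Theorem \ref{thm:Abar}, this proves (a) and the statement on global dimension.

If $r=2$, the image of $\ve$ in $\Abar$ is $e_{\delta^{-1}}$. So (b) follows from (a) and Lemma \ref{lem:corners}.
\end{proof}

\begin{remark}\label{rem:higher}
The restriction on $r$ in (b) cannot be dropped. For the cyclic group of order $r$ acting on $K[x]$ we have $R/(\Delta)=K$, while $\Abar=D$ is the algebra of triangular matrices of size $r-1$. The same obstruction occurs for every complex reflection group with a reflection of order at least three \cite{BFI}. For $r\geqslant3$ and $n\geqslant3$ we do not determine the global dimension of $\End_{R/(\Delta)}(S/JS)$.
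\end{remark}

Over $R/(\Delta)$ itself we have the following, without any condition on $r$.

\begin{theorem}\label{thm:resolve}
Let $n\geqslant2$. For every CM-module $X$ over $R/(\Delta)$ there is an exact sequence
\[
0\lto X_{n-2}\lto\cdots\lto X_0\lto X\lto0\qquad\text{with all }X_i\in\add(S/JS).
\]
\end{theorem}

\begin{proof}
Write $X=F_0/F_1$ with graded free $R$-modules $F_0\supseteq F_1\supseteq\Delta F_0$. Since $\Delta$ is normal and regular, we may invert it, and $\Delta^{-1}F_1$ and $\Delta^{-1}F_0$ are free $R$-modules. We obtain an exact sequence
\[
0\lto X\lto\Delta^{-1}F_1/F_1\xrightarrow{\ \varphi\ }\Delta^{-1}F_0/F_0 ,
\]
in which $\varphi$ is a map of graded free $R/(\Delta)$-modules.

Put $p=e_{\delta^{-1}}$, so that $p\Abar p=R/(\Delta)$. The matrix of $\varphi$ defines a map $\Phi$ between sums of shifts of $\Abar p$, and $p\ker\Phi\cong X$. The cokernel of $\Phi$ has projective dimension at most $n$. Hence $\ker\Phi$ has a resolution of length at most $n-2$ by modules in $\add\Abar$. Multiply this resolution with $p$ and use $p\Abar\cong S/JS$.
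\end{proof}

\subsection*{Coda: Results in dimension $2$}
For $n=2$ the resolution above has length zero.

\begin{corollary}\label{cor:dim2}
If $n=2$, then the CM-modules over $R/(\Delta)$ are precisely the modules in $\add(S/JS)$. In particular, there are only finitely many indecomposable ones, up to isomorphism and shift.
\end{corollary}

\begin{proof}
Combine Lemma \ref{lem:corners} and Theorem \ref{thm:resolve} with the Krull--Schmidt theorem for finitely generated graded modules.
\end{proof}

\section{Isotypical components and matrix factorizations}\label{sec:isotypical}

\subsection{The correspondence}
For each simple $H$-module $W$ choose a primitive idempotent $p_W\in H$ with $Hp_W\cong W$, and set $M_W=\ve\Abar p_W$. The \emph{McKay quiver} has the simple $H$-modules as vertices, and $\dim\Hom_H(V_1\otimes W,W')$ arrows from $W'$ to $W$.

\begin{corollary}[McKay correspondence]\label{cor:McKay}
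The assignment $W\mapsto M_W$ is a bijection from the nontrivial simple $H$-modules onto the indecomposable objects of $\add M$, taken up to isomorphism and shift. One has
\[
M\cong\bigoplus_{W\neq K}M_W^{\oplus\dim W},
\]
and the quiver of $\add M$ is obtained from the McKay quiver by deleting the trivial vertex. If $r=n=2$, then the $M_W$ are all the indecomposable CM-modules over $R/(\Delta)$, up to shift.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}, the functor $P\mapsto\ve P$ is an equivalence $\add\Abar\to\add M$. Since $\Abar_0=H/Ke$ is semisimple, the modules $\Abar p_W$ with $W\neq K$ represent the indecomposable graded projectives, and $\Abar p_W$ occurs $\dim W$ times in $\Abar$. The number of arrows from $\Abar p_{W'}$ to $\Abar p_W$ is $\dim\Ext^1_{\Abar}(W,W')$, which is given by \eqref{eq:ext}. The last statement follows from Corollary \ref{cor:dim2}.
\end{proof}

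\subsection{The matrix factorizations}
Over a noncommutative hypersurface, CM-modules correspond to twisted matrix factorizations \cite{CCKM}. Concretely, these are chains $F_0\supseteq F_1\supseteq\Delta F_0$ of graded free $R$-modules, and their size is the rank of $F_0$.

\begin{proposition}\label{prop:MF}
Let $r=2$. Then $M_W=F_0/F_1$ for the twisted matrix factorization
\[
F_0=e_\delta(S\otimes W)\ \supseteq\ F_1=J\cdot(S\otimes W)^H\ \supseteq\ \Delta F_0 .
\]
Its size is $\dim W$. In particular, $M_W$ is cyclic if $W$ is one-dimensional, and $M_\delta=R/(\Delta)$.
\end{proposition}

\begin{proof}
We have $M_W=e_\delta Ap_W/e_\delta AeAp_W$ and $e_\delta Ae=JRe$, which gives $M_W=F_0/F_1$. Since $Je_\delta=eJ$, multiplication by $J$ maps $F_0$ into $(S\otimes W)^H$. Thus $\Delta F_0\subseteq F_1$. The automorphism $\alpha_\delta$ identifies the $R$-module $F_0$ with $eA\alpha_\delta(p_W)$. So both $F_0$ and $F_1$ are free of rank $\dim W$, by Corollary \ref{cor:rank}.
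\end{proof}

\section{Extended example: the Kac--Paljutkin algebra}

The Kac--Paljutkin algebra $H$ has dimension eight. It is generated by commuting group-like involutions $g,h$ and an element $w$, subject to
\[
wg=hw,\qquad wh=gw,\qquad w^2=\tfrac12(1+g+h-gh).
\]
The coproduct of $w$ is
\[
\tfrac12(1\otimes1+1\otimes g+h\otimes1-h\otimes g)(w\otimes w).
\]
There are four characters and one simple module $V=Ku\oplus Kv$ of dimension two. On $V$ we have $g=\diag(-1,1)$ and $h=\diag(1,-1)$, while $w$ exchanges $u$ and $v$.

On $V\otimes V$, the element $w$ exchanges $u\otimes u$ and $v\otimes v$. It sends $u\otimes v$ to $-v\otimes u$, and $v\otimes u$ to $u\otimes v$. Hence $H$ acts on
\[
S=K\langle u,v\rangle/(vu-iuv),\qquad i^2=-1,
\]
cf.~\cite{KKZ09,KZ}. The action is inner faithful, because all four characters occur in $V\otimes V$. The homological determinant is the character of the relation. Thus $\delta(g)=\delta(h)=-1$ and $\delta(w)=i$. The formula for the coproduct shows that $\delta$ has order two.

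Put $s=u^2$ and $t=v^2$. The invariants of $g$ and $h$ form the commutative ring $P=K[s,t]$, on which $w$ acts by exchanging $s$ and $t$. Therefore
\[
R=K[a,b],\qquad a=s+t,\quad b=st .
\]
As $w\cdot uv=-iuv$, we find
\[
J=(s-t)uv,\qquad\Delta=J^2=-i\,b(a^2-4b).
\]
So the discriminant is a plane curve singularity of type $A_3$.

To decompose $S/JS$, write $S=P\oplus Puv\oplus Pu\oplus Pv$. We have $JP=PJ$, and
\[
Juv=i\,st(s-t),\qquad Ju=i\,s(s-t)v,\qquad Jv=-t(s-t)u .
\]
Hence, as $R$-modules,
\[
S/JS\cong\frac{P}{(st(s-t))}\oplus\frac{P}{(s-t)}\oplus\frac{P}{(t(s-t))}\oplus\frac{P}{(s(s-t))}.
\]
The last two summands are isomorphic, by the exchange of $s$ and $t$. Using $P=R\oplus R(s-t)$ and $(s-t)^2=a^2-4b$ on the first two, we arrive at
\[
S/JS\cong R/(\Delta)\ \oplus\ R/(b)\ \oplus\ R/(a^2-4b)\ \oplus\ M_V^{\oplus2}.
\]
The three cyclic modules belong to the three nontrivial characters. The module $M_V$ is the cokernel of multiplication by $s(s-t)$ on $P$. In the basis $1,s$ this map has the matrix
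\[
\begin{pmatrix}-2b&-ab\\ a&a^2-2b\end{pmatrix},
\]
of determinant $-b(a^2-4b)$ and of size $\dim V=2$, in accordance with Proposition \ref{prop:MF}. By Corollary \ref{cor:McKay}, these four modules form the complete list of indecomposable graded CM-modules over the $A_3$-curve, up to shift.

\begin{thebibliography}{CKWZ}

\bibitem[Aus]{Aus}
M.~Auslander, \emph{Rational singularities and almost split sequences}, Trans. Amer. Math. Soc. \textbf{293} (1986).

\bibitem[APT]{APT}
M.~Auslander, M.~I. Platzeck, and G.~Todorov, \emph{Homological theory of idempotent ideals}, Trans. Amer. Math. Soc. \textbf{332} (1992).

\bibitem[BHZ]{BHZ}
Y.-H. Bao, J.-W. He, and J.~J. Zhang, \emph{Pertinency of Hopf actions and quotient categories of Cohen--Macaulay algebras}, J. Noncommut. Geom. \textbf{13} (2019).

\bibitem[Buc]{Buc}
R.-O. Buchweitz, \emph{Morita contexts, idempotents, and Hochschild cohomology---with applications to invariant rings}, Contemp. Math. \textbf{331}, Amer. Math. Soc., 2003.

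\bibitem[BFI]{BFI}
R.-O. Buchweitz, E.~Faber, and C.~Ingalls, \emph{A McKay correspondence for reflection groups}, Duke Math. J. \textbf{169} (2020).

\bibitem[BR]{BR}
L.~Buzaglo and D.~Rogalski, \emph{Dual reflection groups for three-dimensional Artin--Schelter regular algebras}, arXiv:2609.31907.

\bibitem[CCKM]{CCKM}
T.~Cassidy, A.~Conner, E.~Kirkman, and W.~F. Moore, \emph{Periodic free resolutions from twisted matrix factorizations}, J. Algebra \textbf{455} (2016).

\bibitem[CKWZ]{CKWZ}
K.~Chan, E.~Kirkman, C.~Walton, and J.~J. Zhang, \emph{McKay correspondence for semisimple Hopf actions on regular graded algebras}, I, J. Algebra \textbf{508} (2018); II, J. Noncommut. Geom. \textbf{13} (2019).

\bibitem[FKMW]{FKMW}
L.~Ferraro, E.~Kirkman, W.~F. Moore, and R.~Won, \emph{Three infinite families of reflection Hopf algebras}, J. Pure Appl. Algebra \textbf{224} (2020).

\bibitem[GL]{GL}
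W.~Geigle and H.~Lenzing, \emph{Perpendicular categories with applications to representations and sheaves}, J. Algebra \textbf{144} (1991).

\bibitem[KKZ08]{KKZ08}
E.~Kirkman, J.~Kuzmanovich, and J.~J. Zhang, \emph{Rigidity of graded regular algebras}, Trans. Amer. Math. Soc. \textbf{360} (2008).

\bibitem[KKZ09]{KKZ09}
\bysame, \emph{Gorenstein subrings of invariants under Hopf algebra actions}, J. Algebra \textbf{322} (2009).

\bibitem[KKZ10]{KKZ10}
\bysame, \emph{Shephard--Todd--Chevalley theorem for skew polynomial rings}, Algebr. Represent. Theory \textbf{13} (2010).

\bibitem[KKZ17]{KKZ17}
\bysame, \emph{Nakayama automorphism and rigidity of dual reflection group coactions}, J. Algebra \textbf{487} (2017).

\bibitem[KZ]{KZ}
E.~Kirkman and J.~J. Zhang, \emph{The Jacobian, reflection arrangement and discriminant for reflection Hopf algebras}, Int. Math. Res. Not. IMRN (2021).

\bibitem[Lev]{Lev}
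T.~Levasseur, \emph{Some properties of non-commutative regular graded rings}, Glasgow Math. J. \textbf{34} (1992).

\bibitem[May]{May}
S.~May, \emph{Non-commutative resolutions for the discriminant of the complex reflection group $G(m,p,2)$}, Algebr. Represent. Theory \textbf{26} (2023).

\bibitem[Mon]{Mon}
S.~Montgomery, \emph{Hopf algebras and their actions on rings}, CBMS Regional Conference Series in Mathematics \textbf{82}, Amer. Math. Soc., 1993.

\bibitem[PQ]{PQ}
D.~S. Passman and D.~Quinn, \emph{Burnside's theorem for Hopf algebras}, Proc. Amer. Math. Soc. \textbf{123} (1995).

\bibitem[Rie]{Rie}
M.~A. Rieffel, \emph{Burnside's theorem for representations of Hopf algebras}, J. Algebra \textbf{6} (1967).

\bibitem[SZ]{SZ}
J.~T. Stafford and J.~J. Zhang, \emph{Homological properties of (graded) Noetherian PI rings}, J. Algebra \textbf{168} (1994).

\end{thebibliography}

\end{document}
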